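\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathfrak A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\di}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Existence and non-existence of attractors for the two-dimensional Navier--Stokes--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

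\begin{abstract}
We study the long-time dynamics of a steadily driven viscous conducting fluid in a bounded plane domain, with the displacement current kept in Maxwell's equations. Unlike the Navier--Stokes and MHD equations, this system never has a global attractor in the energy space, even without forcing. Any positive amount of Sobolev regularity changes the picture. For forces of arbitrary size and a large speed of light $c$, we construct a compact attractor whose basin exhausts the phase space as $c\to\infty$. Its fractal dimension is bounded uniformly in $c$, and it approaches the MHD attractor. For a rotating circular container we find the exact threshold. If the wall is slower than light, every solution converges exponentially to rigid rotation. If it is faster, a set of initial data dense in the energy space gives solutions with unbounded energy.
\end{abstract}

\section{Introduction}

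We consider a viscous incompressible conducting fluid coupled to an electromagnetic field through the Lorentz force and Ohm's law. If the displacement current is dropped, one obtains the parabolic equations of magnetohydrodynamics (MHD). In two dimensions these have a global attractor of finite dimension in the energy space \cite{ST,Temam}. We ask whether this remains true for the full Navier--Stokes--Maxwell system, in which the field is hyperbolic and has no smoothing.

The Cauchy problem for this system is well studied. Masmoudi \cite{Mas} proved global well-posedness in $\R^2$ for fields in $H^s$, $s>0$. Rougher data are treated in \cite{GIM} and by Miao and Zheng \cite{MZ}, whose revised paper reaches the energy space. Estimates uniform in the speed of light and the MHD limit can be found in \cite{AG,AIM}. Much less is known about large times, as Houamed, Ibrahim and Said-Houari point out in \cite{HIS}. That paper and \cite{SH} give decay rates for unforced solutions in the whole space, and \cite{ILM} constructs stable periodic solutions for small periodic forces in $\R^3$. We know of no earlier result on absorbing sets or attractors, or on bounds uniform in time under large steady forces.

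The model is as follows. Let $\Om\subset\R^2$ be a bounded domain with $C^\infty$ boundary. The velocity $u$ and the magnetic field $B$ lie in the plane, and the electric field $E$ and the current $je_3$ are normal to it. With unit conductivity, Maxwell's equations and Ohm's law read
\[
c^{-1}E_t-\operatorname{curl}B=-je_3,\qquad c^{-1}B_t+\operatorname{curl}E=0,\qquad je_3=cE+u\times B+ge_3 ,
\]
where $g$ is an impressed electromotive force. Put $B=(\partial_2\psi,-\partial_1\psi,0)$, $E=-c^{-1}\psi_te_3$ and $\eps=c^{-2}$. The Lorentz force is then $j\nabla\psi$, and the system becomes
\begin{gather}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=j\nabla\psi+f,\qquad \di u=0,\label{ns}\\
\eps\psi_{tt}-\Delta\psi=j,\qquad j=g-\psi_t-u\cdot\nabla\psi .\label{mx}
\end{gather}
Here $\nu>0$, and $f\in[L^2(\Om)]^2$ and $g\in H^1(\Om)$ do not depend on time. The wall is a perfect conductor to which the fluid adheres:
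\begin{equation}\label{bc}
u=v,\quad \psi=0\quad\text{on }\partial\Om,\qquad\text{where } v(x)=\omega x^\perp=\omega(-x_2,x_1).
\end{equation}
We assume that $\omega=0$ unless $\Om$ is a disc centred at the origin. The speed of the wall is $v_*=\max_{\overline\Om}|v|$.

We prove three results on \eqref{ns}--\eqref{bc}.
\begin{itemize}
\item For arbitrary $f,g,\omega$ and large $c$ there is a compact attractor with dimension bounded independently of $c$ (Theorem~\ref{th:attr}). It attracts data of any given energy whose $H^s$ norm may be as large as $e^{\delta c^2}$.
\item In the energy space there is no bounded absorbing set, and so no global attractor, for any choice of the domain and parameters (Theorem~\ref{th:no}). The reason is that a concentrated wave packet carries a tiny portion of fluid along at the speed of light. It then induces almost no current, and the viscous cost tends to zero with the size of the packet.
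\item In a rotating disc, rigid rotation attracts all $H^s$ solutions if $v_*<c$. If $v_*>c$, arbitrarily small smooth perturbations of it can have unbounded energy (Theorem~\ref{th:disc}).
\end{itemize}
Plane fields are special solutions of the three-component model used in \cite{Mas,AG}, so the negative results apply to that model as well. They are statements about the equations, which are not Lorentz invariant and allow $|u|\ge c$.

Several of our tools are known. The logarithmic estimates go back to Brezis and Gallouet \cite{BG} and were applied to this system in \cite{Mas}. A frequency-wise Lyapunov function for the field at $v=0$ appears in \cite{HIS}. To construct the attractor we perturb the energy by a cross term, bound the kinetic energy of the hyperbolic component by the dissipation through the coupling, and then prove a stabilizability estimate in the sense of Chueshov and Lasiecka \cite{CL}. Chueshov \cite{Ch} used this scheme for a fluid--plate model. Here the bound on the kinetic energy loses a logarithm of a higher norm, and we control this loss with a frequency threshold that moves with the solution. The covering argument is of Ladyzhenskaya's type \cite{Lad}, and the limit $c\to\infty$ follows Hale and Raugel \cite{HR}. The wave packets are Ralston's Gaussian beams \cite{Ral}. The instability in the disc is a nonlinear form of Zel'dovich's amplification of waves by a rotating conductor \cite{Zel}; see \cite{CDLY} for the linear problem with a mirror.

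Section~\ref{sec:pre} contains product estimates and an inequality for the linear field equation. Section~\ref{sec:wp} establishes global well-posedness. The main theorems are stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

We fix $s\in(0,1/2)$ and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Om)$. Unless stated otherwise, the positive constants $C$ and $\kappa$ may depend on $\Om,\nu,s,f,g,\omega$, but not on $c$ or on the solution. Constants $C_c$ may also depend on $c$.

\subsection{Spaces and product estimates}

Let $P$ be the Leray projector, $A=-P\Delta$ the Stokes operator and $L=-\Delta$, both with zero boundary conditions. We put $X^r=D(A^{r/2})$ and $Y^r=D(L^{r/2})$, and denote the norm of either space by $\|\cdot\|_r$. For $0\le r\le2$ both spaces embed continuously in $H^r$. Moreover $Y^s=H^s(\Om)$ and $\|\cdot\|_1=\|\nabla\cdot\|$. For either operator, $\Pi_\Lambda$ is the spectral projector for the eigenvalues less than $\Lambda$.

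\begin{proposition}
We have
\begin{equation}\label{prod}
\|ab\|\le C\|a\|_{H^s}\|b\|_{H^{1-s}},\qquad
\|ab\|_{H^s}\le C\big(\|a\|_{L^\infty}+\|a\|_{H^1}\big)\|b\|_{H^s}.
\end{equation}
For $w\in X^{1+s}$, $\psi\in Y^{1+s}$ and every $M\ge e$,
\begin{align}
\|w\|_{L^\infty}&\le C\sqrt{\log M}\,\|w\|_1+M^{-1}\|w\|_{1+s},\label{log1}\\
\|w\cdot\nabla\psi\|&\le C\|w\|_1\big(\sqrt{\log M}\,\|\psi\|_1+M^{-1}\|\psi\|_{1+s}\big).\label{log2}
\end{align}
\end{proposition}

\begin{proof}
The first bound in \eqref{prod} follows from $H^s\subset L^{2/(1-s)}$ and $H^{1-s}\subset L^{2/s}$. For the second, extend $a$ and $b$ to $\R^2$ and use Bony's decomposition. As $s>0$, the paraproduct $T_ab$ and the remainder are bounded in $H^s$ by $C\|a\|_{L^\infty}\|b\|_{H^s}$. For $T_ba$, Bernstein's inequality gives $2^{ls}\|S_{l-1}b\|_{L^\infty}\|\Delta_la\|\le C\|b\|_{H^s}2^l\|\Delta_la\|$.

Next write $w=\sum_{l\ge0}w_l$, where $w_0$ corresponds to the eigenvalues of $A$ in $(0,1]$ and $w_l$, $l\ge1$, to those in $(4^{l-1},4^l]$. Agmon's inequality gives $\|w_l\|_{L^\infty}\le C\|w_l\|^{1/2}\|Aw_l\|^{1/2}\le C\|w_l\|_1$. Hence $w'=\sum_{l\le n}w_l$ satisfies
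\begin{gather*}
\|w'\|_{L^\infty}\le C\sqrt{n+1}\,\|w\|_1,\\
\|w-w'\|_{L^\infty}\le C2^{-ns}\|w\|_{1+s},\qquad \|w-w'\|_{1-s}\le2^{-ns}\|w\|_1 .
\end{gather*}
Take the least $n\ge0$ with $C2^{-ns}\le M^{-1}$. This gives \eqref{log1}, and also \eqref{log2} once \eqref{prod} is applied to $(w-w')\cdot\nabla\psi$.
\end{proof}

\subsection{Abstract form of the problem}

Put $w=u-v$, $\cR=v\cdot\nabla$ and $D_t=\partial_t+\cR$. In a disc, $v\cdot\nabla v$ and $w\cdot\nabla v=\omega w^\perp$ are gradients. In all cases, therefore, the problem takes the form
\begin{equation}\label{abs}
\begin{gathered}
w_t+\nu Aw=P(j\nabla\psi-u\cdot\nabla w+f),\\
\eps\psi_{tt}+L\psi=j,\qquad j=g-D_t\psi-w\cdot\nabla\psi .
\end{gathered}
\end{equation}
Up to the factor $\omega$, the operators $\cR$ and $P\cR$ generate the rotations of scalar functions and of solenoidal fields. So they preserve the eigenspaces of $L$ and $A$ respectively, and are skew-symmetric on them. In particular,
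\begin{equation}\label{skew}
(\cR w,A^sw)=0,\qquad w\in X^1 .
\end{equation}
The phase variable is $U=(w,\psi,\psi_t)$. For $r\in\{0,s\}$ we set
\[
\cH^r=X^r\times Y^{1+r}\times Y^r,\qquad
\|U\|_{\cH^r}^2=\|w\|_r^2+N_r,\qquad N_r=\|\psi\|_{1+r}^2+\eps\|\psi_t\|_r^2 .
\]
The energy space is $\cH=\cH^0$. In the next proposition it is important that $V_r$ does not depend on $\Lambda$.

\begin{proposition}\label{pr:lin}
Let $v_*\le\vartheta c$ with $0<\vartheta<1$, and let $r\in\{0,s\}$. There is a quadratic form $V_r$ in $(\psi,\psi_t)$ with $\kappa N_r\le V_r\le CN_r$ and the following property. If $(\psi,\psi_t)\in C([0,T];Y^{1+r}\times Y^r)$ and
\[
\eps\psi_{tt}+D_t\psi+L\psi=h\in L^2(0,T;Y^r),
\]
then for almost every $t$ and all $\Lambda\in[0,c^2]$,
\begin{equation}\label{lin}
\frac{dV_r}{dt}+\frac12\|D_t\psi\|_r^2+\kappa\Lambda V_r\le C\|h\|_r^2+C\Lambda\|\Pi_\Lambda\psi\|_{1+r}^2 .
\end{equation}
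The constants depend only on $\vartheta$.
\end{proposition}

\begin{proof}
Let $a$ and $h_\lambda$ be the components of $\psi$ and $h$ in the eigenspace of $L$ with eigenvalue $\lambda$. With $b=a_t+\cR a$ we have $\eps a_{tt}+b+\lambda a=h_\lambda$. Put
\[
n_\lambda=\eps\|a_t\|^2+\lambda\|a\|^2,\quad
k_\lambda=n_\lambda+2\eps(a_t,\cR a),\quad
i_\lambda=\eps(a,a_t)+\tfrac12\|a\|^2 .
\]
Since $\eps\|\cR a\|^2\le\vartheta^2\lambda\|a\|^2$,
\[
|k_\lambda-n_\lambda|\le\vartheta n_\lambda,\qquad
\eps\|a_t\|^2\le\frac{\eps}{1-\vartheta}\|b\|^2+\vartheta\lambda\|a\|^2 .
\]
The skew-symmetry of $\cR$ and the last inequality give
\begin{align*}
k_\lambda'&=2(h_\lambda-b,b)\le\|h_\lambda\|^2-\|b\|^2,\\
i_\lambda'&=\eps\|a_t\|^2-\lambda\|a\|^2+(h_\lambda,a)
\le-\tfrac{1-\vartheta}{4}\,n_\lambda+C\eps\|b\|^2+C\lambda^{-1}\|h_\lambda\|^2 .
\end{align*}
Let $\mu=\min\{\lambda,c^2\}$. Then $\mu\eps\le1$, $\mu\le\lambda$ and $\mu|i_\lambda|\le n_\lambda$. So for small $\eta=\eta(\vartheta)>0$ the form $V^\lambda=k_\lambda+\eta\mu i_\lambda$ is equivalent to $n_\lambda$, and
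\[
(V^\lambda)'+\tfrac12\|b\|^2+\kappa\mu V^\lambda\le C\|h_\lambda\|^2 .
\]
If $\lambda\ge\Lambda$, then $\mu\ge\Lambda$. If $\lambda<\Lambda$, we use $\Lambda\eps\le1$ and the bound on $\eps\|a_t\|^2$ to get $\Lambda V^\lambda\le C\|b\|^2+C\Lambda\lambda\|a\|^2$. For small $\eta$ the coefficient $\frac12$ above may be replaced by $\frac34$, so after decreasing $\kappa$ the term $\kappa C\|b\|^2$ is absorbed. Now \eqref{lin} follows with $V_r=\sum_\lambda\lambda^rV^\lambda$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

\begin{definition}
A \emph{solution} on $[0,T]$ is a function $U\in C([0,T];\cH^s)$ with $w\in L^2(0,T;X^{1+s})$ which satisfies \eqref{abs} in the weak sense.
\end{definition}

By \eqref{prod}, a solution has $j\in L^2(0,T;Y^s)$. We use the functionals
\begin{gather*}
\cE=\tfrac12\|U\|_\cH^2,\qquad \cK=\cE+\eps(\psi_t,\cR\psi),\qquad I=\eps(\psi,\psi_t)+\tfrac12\|\psi\|^2,\\
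\cD=\nu\|w\|_1^2+\|j\|^2,\qquad \ell=\log\big(e+\|U\|_{\cH^s}^2\big).
\end{gather*}
Thus $\cE$ is the energy of the deviation from rigid motion, $\cK$ is the energy in the rotating frame, and $\cD$ is the dissipation. Note that
\begin{equation}\label{KE}
|\cK-\cE|\le(v_*/c)\,\cE .
\end{equation}

\begin{theorem}\label{th:wp}
For every $c>0$ and $U_0\in\cH^s$ there is a unique solution $U(t)=S_tU_0$ on $[0,\infty)$. It depends continuously on $U_0$ and satisfies
\begin{gather}
\cK'+\cD=(f,w)+(g,j),\label{en}\\
I'=\eps\|\psi_t\|^2-\|\psi\|_1^2+(g,\psi),\label{vir}\\
\frac{d}{dt}\|w\|_s^2+\nu\|w\|_{1+s}^2\le C\cD\|U\|_{\cH^s}^2+C\|f\|^2,\label{fl}\\
\ell(t)\le2\ell(0)+C_c(1+t)\Big(1+\int_0^t\cD\,d\tau\Big).\label{growth}
\end{gather}
\end{theorem}

\begin{proof}
{\bf 1.} Let $T\le1$, and consider the ball of radius $R$ for the norm $\sup_{[0,T]}\|U\|_{\cH^s}+\|w\|_{L^2(0,T;X^{1+s})}$. On this ball \eqref{prod} gives
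\begin{gather*}
\|j\|_s\le C_{c,R}(1+\|w\|_{1+s}),\\
\|j\|+\|P(j\nabla\psi-u\cdot\nabla w+f)\|_{s-1}\le C_{c,R}(1+\|w\|_1).
\end{gather*}
Interpolation gives $\|w\|_{L^2(0,T;X^1)}\le RT^{s/2}$. So the right-hand sides of the two evolution equations in \eqref{abs} are $O(T^{s/2})$ in $L^2(0,T;X^{s-1})$ and $L^1(0,T;Y^s)$ respectively. They are sums of multilinear terms, so their Lipschitz constants on the ball are also $O(T^{s/2})$. The energy estimates for the linear Stokes and wave equations and the contraction principle give local existence, uniqueness and continuous dependence. The existence time is bounded below on bounded subsets of $\cH^s$.

{\bf 2.} Testing \eqref{abs} with $w$ and $\psi_t$, and using Ohm's law, we get
\begin{equation}\label{en0}
\cE'+\cD=(f,w)+(g,j)-(j,\cR\psi).
\end{equation}
Summation over the eigenspaces of $L$ shows that $\frac{d}{dt}\eps(\psi_t,\cR\psi)=(j,\cR\psi)$, which proves \eqref{en}. Testing the field equation with $\psi$ gives \eqref{vir}, since $(u\cdot\nabla\psi,\psi)=0$. To prove \eqref{fl}, test the fluid equation with $A^sw$. By \eqref{skew} and \eqref{prod}, the right-hand side is at most
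\[
C\big(\|j\|\,\|\psi\|_{1+s}+\|w\|_1\|w\|_s+\|f\|\big)\|w\|_{1+s},
\]
and Young's inequality applies.

{\bf 3.} Let $M=e^{\ell}$. By \eqref{prod} and \eqref{log1},
\begin{align*}
N_s'\le2\|g-u\cdot\nabla\psi\|_s\|\psi_t\|_s
&\le C_c\big(1+\|w\|_{L^\infty}+\|w\|_1\big)M\\
&\le C_c\big(1+\sqrt{\cD\ell}\big)M+C_c\|w\|_{1+s}.
\end{align*}
Adding \eqref{fl}, we find $\ell'\le C_c(1+\cD+\sqrt{\cD\ell})$. Since
\[
\int_0^t\sqrt{\cD\ell}\,d\tau\le\Big(\sup_{[0,t]}\ell\Big)^{1/2}\Big(t\int_0^t\cD\,d\tau\Big)^{1/2},
\]
this implies \eqref{growth}. Finally, \eqref{en0} gives $\cE'+\frac12\cD\le C(1+\cE)$. So $\int_0^t\cD\,d\tau$ stays bounded on bounded intervals, and \eqref{growth} excludes blow-up.
\end{proof}

\section{Main results}\label{sec:main}

Recall that a set $\Ac$ \emph{attracts} a set $\cB$ in $\cH$ if $\sup_{U\in\cB}\dist_\cH(S_tU,\Ac)\to0$ as $t\to\infty$. It \emph{absorbs} $\cB$ if it contains $S_t\cB$ for all large $t$. A \emph{global attractor} is a compact invariant set which attracts all bounded sets. The \emph{fractal dimension} of a compact set is $\limsup_{r\to0}\log N(r)/\log(1/r)$, where $N(r)$ is the least number of sets of diameter $r$ that cover it.

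For $\eps=0$, problem \eqref{abs} is the MHD system. Let $\Ac_\infty$ be the union of its trajectories $(w,\psi)\in L^2_{\rm loc}(\R;X^1\times Y^2)$ which are bounded in $X^0\times Y^1$ on the whole time axis. This is the usual description of the MHD attractor \cite{Temam}.

\begin{theorem}\label{th:attr}
There are constants $c_0$ and $C_0$, depending only on $\Om,\nu,s,f,g,\omega$, such that for each $c\ge c_0$ there is a nonempty set $\Ac_c\subset\cH^s$ with the following properties.
\begin{itemize}
\item[\bf(1)] It is compact in $\cH$, satisfies $S_t\Ac_c=\Ac_c$, and attracts in $\cH$ the set
\[
\cO_c=\big\{U\in\cH^s:\ \ell(U)\,e^{C_0(1+\cE(U))}\le c^2\big\}.
\]
\item[\bf(2)] Its radius in $\cH^s$ and its fractal dimension in $\cH$ are bounded independently of $c$.
\item[\bf(3)] $\sup_{U\in\Ac_c}\dist_{X^0\times Y^1}\big((w,\psi),\Ac_\infty\big)\to0$ as $c\to\infty$.
\end{itemize}
\end{theorem}

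The next theorem shows that a restriction on the higher norm, as in $\cO_c$, is necessary.

\begin{theorem}\label{th:no}
Let $c>0$ be arbitrary. For all $U_0\in\cH^s$ and $m,T>0$ there are smooth $Z_k\in\cH^s$ with $\cE(Z_k)=m$ such that
\[
\lim_{k\to\infty}\cE\big(S_t(U_0+Z_k)\big)=\cE(S_tU_0)+m\qquad\text{for every }t\in[0,T].
\]
Consequently, no extension of $S_t$ to $\cH$ has a bounded set absorbing all bounded sets, and none has a global attractor.
\end{theorem}

The lower bound on $c$ in Theorem~\ref{th:attr} is necessary too.

\begin{theorem}\label{th:disc}
Let $f=0$ and $g=0$.
\begin{itemize}
\item[\bf(1)] If $v_*<c$, there is $\alpha>0$ such that $\|S_tU_0\|_{\cH^s}\le C_{c,R}\,e^{-\alpha t}$ whenever $\|U_0\|_{\cH^s}\le R$. Thus $\{0\}$ is the global attractor in $\cH^s$.
\item[\bf(2)] If $v_*>c$, the open cone $\{U_0\in\cH^s:\cK(U_0)<0\}$ contains smooth elements. For each $U_0$ in this cone there is $a>0$ such that
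\begin{equation}\label{unb}
\sup_{0\le t\le T}\cE(S_tU_0)\ge a(\log T)^{1/4}\qquad\text{for all large }T.
\end{equation}
Moreover, the data $U_0\in\cH^s$ with $\sup_{t\ge0}\cE(S_tU_0)=\infty$ are dense in $\cH$.
\end{itemize}
\end{theorem}

\subsection{Dissipativity}

Let $v_*\le\vartheta c$ with $0<\vartheta<1$, and put
\[
Z=\|w\|_s^2+V_s,\qquad y=\log(e+Z).
\]
Then $Z$ is equivalent to $\|U\|^2_{\cH^s}$, uniformly in $c$. We apply Proposition~\ref{pr:lin} with $h=g-w\cdot\nabla\psi$. Use \eqref{prod}, and then \eqref{log1} with $M$ a large fixed multiple of $e+Z$. For each $\eta>0$ this gives
\begin{equation}\label{h}
\|h\|_s^2\le2\|g\|_s^2+C_\eta\cD Zy+\eta\|w\|_{1+s}^2 .
\end{equation}
We also have $\|w\|_{1+s}^2\ge\Lambda(\|w\|_s^2-\|\Pi_\Lambda w\|_s^2)$. Adding \eqref{lin} and \eqref{fl}, we obtain, for almost every $t$ and all $\Lambda\in[0,c^2]$,
\begin{multline}\label{key}
Z'+\frac\nu4\|w\|_{1+s}^2+\frac12\|D_t\psi\|_s^2+\kappa\Lambda Z\\
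\le C_*\cD Zy+C\big(\|f\|^2+\|g\|_s^2\big)+C\Lambda\big(\|\Pi_\Lambda w\|_s^2+\|\Pi_\Lambda\psi\|_{1+s}^2\big).
\end{multline}
The last term is at most $C\Lambda^{1+s}\cE$. Until the end of Section~\ref{ss:compl} we assume $c\ge\max\{1,2v_*\}$ and take $\vartheta=1/2$.

\begin{proposition}\label{pr:diss}
There are $C_0$, $c_1$ and a closed ball $\cB_0$ of $\cH^s$, centred at $0$ and with radius independent of $c$, such that $\cB_0$ absorbs $\cO_c$ for $c\ge c_1$. Moreover $\cB_0\subset\cO_c$, and every solution starting in $\cB_0$ satisfies
\begin{equation}\label{unif}
\|U(t)\|_{\cH^s}^2+\int_t^{t+1}\big(\|w\|_{1+s}^2+\|j\|_s^2\big)\,d\tau\le C,\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf 1.} Consider a time interval on which $\cE y\le c^2$. Ohm's law and \eqref{log2} with $M=e+Z$ give
\[
\|D_t\psi\|^2\le C+C\cD(1+\cE y).
\]
On our interval it follows that
\[
\eps\|\psi_t\|^2\le2\eps\|\cR\psi\|^2+2\eps\|D_t\psi\|^2\le\tfrac12\|\psi\|_1^2+C(1+\cD).
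\]
Hence $\cE\le\frac34\|\psi\|_1^2+C(1+\cD)$, and by \eqref{vir}
\[
I'\le-\tfrac14\|\psi\|_1^2+C(1+\cD)\le-\tfrac13\cE+C(1+\cD).
\]
Also $|I|\le C\cE$, and $\cK'+\frac12\cD\le C$ by \eqref{en}. In view of \eqref{KE}, for small $\eta>0$ the function $\cW=\cK+\eta I$ satisfies
\[
\tfrac14\cE\le\cW\le2\cE,\qquad \cW'+\alpha\cW+\tfrac14\cD\le C,
\]
with $\alpha>0$ independent of $c$. Therefore, for $\tau\le t$ in the interval,
\begin{equation}\label{d1}
\cE(t)\le8\cE(\tau)e^{-\alpha(t-\tau)}+C_1,\qquad
\int_\tau^t\cD\le8\cE(\tau)+C_1(t-\tau).
\end{equation}

{\bf 2.} Fix $K\ge1$ with $\kappa K\ge C_1C_*+1$, where $\kappa$ and $C_*$ are from \eqref{key}. Consider an interval on which
\begin{equation}\label{boot}
\max\{K,\cE\}\,y\le c^2,
\end{equation}
and let $\cE\le\rho$ there. At each time we take $\Lambda=Ky(t)$ in \eqref{key} and divide by $e+Z=e^y$. Since $Ze^{-y}=1-e^{1-y}$ and $y^{1+s}e^{-y}$ is bounded,
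\[
y'\le(C_*\cD-\kappa K)\,y+C(1+\rho).
\]
By \eqref{d1}, $\int_\tau^t(C_*\cD-\kappa K)\le8C_*\rho-(t-\tau)$. Gronwall's lemma gives
\begin{equation}\label{d2}
y(t)\le Q(\rho)\big(y(\tau)e^{-(t-\tau)}+1\big),\qquad Q(\rho)=C(1+\rho)e^{8C_*\rho}\ge1 .
\end{equation}

{\bf 3.} Given $U_0$, put $\rho=8\cE(U_0)+C_1$. Since $y\le C\ell$, we can choose $C_0$ so that every $U_0\in\cO_c$ satisfies
\[
4Q(\rho)\max\{K,\rho\}\,y(0)\le c^2 .
\]
Take the maximal interval starting at $0$ on which \eqref{boot} holds. There $\cE\le\rho$ by \eqref{d1}. Since $y(0)\ge1$, \eqref{d2} gives
\begin{equation}\label{d3}
y(t)\le2Q(\rho)\,y(0).
\end{equation}
So the left-hand side of \eqref{boot} is at most $c^2/2$, and by continuity the interval is $[0,\infty)$.

The energy is bounded on $\cO_c$. By \eqref{d1} there is therefore a time $t_c$ after which $\cE\le\rho_0:=C_1+1$ for all $U_0\in\cO_c$. Apply \eqref{d2} with $\tau=t_c$, with $\rho_0$ in place of $\rho$, and with $y(t_c)\le c^2$. We get $y(t)\le2Q(\rho_0)$ for $t\ge t_c+\log c^2$. This yields an absorbing ball $\cB_0$ whose radius does not depend on $c$.

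For large $c$ we have $\cB_0\subset\cO_c$. Then \eqref{d3} and \eqref{d1} bound $Z(t)$ and $\int_t^{t+1}\cD$ for data in $\cB_0$, uniformly in $c$. To obtain \eqref{unif}, integrate \eqref{key} with $\Lambda=0$, and use $j=h-D_t\psi$ and \eqref{h}.
\end{proof}

\subsection{Quasi-stability}

For $U=(w,\psi,\psi_t)$ let $\pi U=(\Pi_\Lambda w,\Pi_\Lambda\psi)$, and let $|\cdot|$ be the norm of $X^0\times Y^1$. The range of $\pi$ has finite dimension.

\begin{proposition}[Stabilizability estimate]
There are $\Lambda$ and $c_0\ge c_1$ with the following property. If $c\ge c_0$ and $U_0,\tilde U_0\in\cB_0$, then $W(t)=S_tU_0-S_t\tilde U_0$ satisfies
\begin{gather}
\|W(t)\|_\cH^2\le Ce^{-t}\|W(0)\|_\cH^2+C\int_0^t|\pi W|^2\,d\tau,\label{stab}\\
\sup_{[0,T]}\|W\|_\cH^2+\int_0^T|(\pi W)'|^2\,d\tau\le C_T\|W(0)\|_\cH^2 .\label{lip}
\end{gather}
The numbers $\Lambda$, $C$ and $C_T$ do not depend on $c$.
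\end{proposition}

\begin{proof}
Write $W=(z,\phi,\phi_t)$. Then
\begin{gather*}
\eps\phi_{tt}+D_t\phi+L\phi=h:=-w\cdot\nabla\phi-z\cdot\nabla\tilde\psi,\\
z_t+\nu Az=P\big((h-D_t\phi)\nabla\tilde\psi+j\nabla\phi-u\cdot\nabla z-z\cdot\nabla\tilde w\big).
\end{gather*}
By \eqref{prod} and \eqref{unif} we have $\|h\|\le\|w\|_{L^\infty}\|\phi\|_1+C\|z\|_{1-s}$ and
\[
\frac12\frac{d}{dt}\|z\|^2+\nu\|z\|_1^2\le\|\tilde w\|_{L^\infty}\|z\|\,\|z\|_1
+C\big(\|h\|+\|D_t\phi\|+\|j\|_s\|\phi\|_1\big)\|z\|_{1-s}.
\]
Let $F=\|z\|^2+V_0(\phi,\phi_t)$, which is equivalent to $\|W\|_\cH^2$. We combine the last inequality with \eqref{lin}, using
\[
\|z\|_{1-s}^2\le\eta\|z\|_1^2+C_\eta\|z\|^2,\qquad \|z\|_1^2\ge\Lambda\big(\|z\|^2-\|\Pi_\Lambda z\|^2\big).
\]
For all $\Lambda\in[0,c^2]$ the result is
\begin{equation}\label{diff}
F'+\frac\nu2\|z\|_1^2+\frac14\|D_t\phi\|^2+\kappa\Lambda F\le\beta(t)F+C\Lambda|\pi W|^2,
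\end{equation}
where $\beta=C(1+\|w\|_{L^\infty}^2+\|\tilde w\|_{L^\infty}^2+\|j\|_s^2)$. By \eqref{unif}, $\int_\tau^t\beta\le\beta_0(1+t-\tau)$ with $\beta_0$ independent of $c$ and $\Lambda$. Choose $\Lambda=(\beta_0+1)/\kappa$ and $c_0\ge\max\{c_1,\sqrt\Lambda\}$. Gronwall's lemma then gives \eqref{stab}.

The case $\Lambda=0$ of \eqref{diff} gives
\[
\sup_{[0,T]}F+\int_0^T\big(\|z\|_1^2+\|D_t\phi\|^2\big)\,d\tau\le C_TF(0).
\]
From $\phi_t=D_t\phi-\cR\phi$ and the equation for $z$,
\[
\|\phi_t\|^2+\|z_t\|_{-1}^2\le C\big(\|z\|_1^2+\|D_t\phi\|^2+\beta F\big).
\]
All norms on the range of $\pi$ are equivalent, so \eqref{lip} follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:attr}}\label{ss:compl}

Let $\cB=\{U:S_tU\in\cB_0\text{ for all }t\ge0\}$. This set is forward invariant and absorbs $\cO_c$. It is closed in $\cH$, because $\cB_0$ is closed in $\cH$ and $S_t$ is Lipschitz on $\cB_0$ by \eqref{lip}.

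Fix $T$ so that $Ce^{-T}\le1/32$ in \eqref{stab}. With $t_i=iT/n$, \eqref{lip} gives
\[
\int_0^T|\pi W|^2\,d\tau\le\frac{2T}{n}\sum_{i=0}^{n-1}|\pi W(t_i)|^2+\frac{2T^2C_T}{n^2}\|W(0)\|_\cH^2 .
\]
Take $n$ large, and let $\Phi(U)$ be a suitable constant multiple of $(\pi S_{t_i}U)_{0\le i<n}$. Then
\begin{equation}\label{sq}
\|S_TU-S_T\tilde U\|_\cH\le\tfrac14\|U-\tilde U\|_\cH+|\Phi(U)-\Phi(\tilde U)|,\qquad U,\tilde U\in\cB .
\end{equation}
Here $\Phi$ is a Lipschitz map into a Euclidean space. Neither its Lipschitz constant nor the dimension of that space depends on $c$.

Consequently there is $N$, independent of $c$, such that any subset of $\cB$ of diameter at most $r$ splits into $N$ parts, on each of which $\Phi$ varies by at most $r/4$. By \eqref{sq}, $S_T$ maps each part to a subset of $\cB$ of diameter at most $r/2$. By induction, $S_{kT}\cB$ is covered by $N^k$ sets of diameter at most $2^{-k}\operatorname{diam}\cB$.

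It follows that every sequence $S_{\tau_k}U_k$ with $U_k\in\cB$ and $\tau_k\to\infty$ is precompact in $\cH$. Hence (see \cite[Chapter~I]{Temam}) the set
\[
\Ac_c=\bigcap_{t\ge0}\overline{S_t\cB}\subset\cB_0
\]
is nonempty, compact and invariant, and it attracts $\cB$. So it attracts $\cO_c$. The coverings above show that its fractal dimension is at most $\log_2N$. This proves (1) and (2).

To prove (3), let $c_k\to\infty$ and take any points of $\Ac_{c_k}$. By invariance they are the values at $t=0$ of trajectories $U^k(t)\in\Ac_{c_k}$, $t\in\R$, which satisfy \eqref{unif} on the whole axis. By \eqref{abs}, $(w^k_t,\psi^k_t)$ is bounded in $L^2_{\rm loc}(\R;X^{s-1}\times Y^0)$. By the Aubin--Lions--Simon lemma, a subsequence of $(w^k,\psi^k)$ converges in $C_{\rm loc}(\R;X^0\times Y^1)$. We may also assume that $w^k$ and $j^k$ converge weakly in $L^2_{\rm loc}(\R;X^1)$ and $L^2_{\rm loc}(\R;Y^0)$. This suffices to pass to the limit in all products in \eqref{abs}, and $c_k^{-2}\psi^k_{tt}\to0$ in distributions. The limit is a bounded complete MHD trajectory with $L\psi=j\in L^2_{\rm loc}(\R;Y^0)$. Its value at $t=0$ lies in $\Ac_\infty$, which proves (3). \qed

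\subsection{Undamped wave packets: proof of Theorem~\ref{th:no}}

From now on $c>0$ is fixed and constants may depend on it. By a \emph{ray} we mean a billiard trajectory $q:[0,T]\to\overline\Om$ with $|q'|=c$, with endpoints in $\Om$, and with finitely many reflections, all transversal. Almost every initial point and direction produce a ray \cite[Chapter~6]{CFS}.

We use the following result of the Gaussian beam construction (\cite{Ral}; see also \cite{MaZu}). \emph{For every ray and every $m>0$ there are finite-energy solutions $\zeta_k$ of $\eps\zeta_{tt}+L\zeta=0$ whose energy densities $e_k=\frac12(\eps|\partial_t\zeta_k|^2+|\nabla\zeta_k|^2)$ satisfy}
\begin{equation}\label{beam}
\int_\Om e_k\,dx=m,\qquad e_k(t)\,dx\rightharpoonup m\,\delta_{q(t)}\quad\text{for }t\in[0,T].
\end{equation}
By density we may take each $\zeta_k$ to be a finite sum of eigenmodes. Put $Z_k(t)=(0,\zeta_k(t),\partial_t\zeta_k(t))$. By \eqref{beam}, $Z_k(t)\rightharpoonup0$ in $\cH$ for each $t$.

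Let $p_k(t)=\int_\Om xe_k\,dx$, so that $p_k\to mq$ pointwise. The identity $\partial_te_k=\di(\partial_t\zeta_k\nabla\zeta_k)$ gives the formula for $p_k'$ below and the bound $|p_k'|\le cm$. Therefore
\begin{equation}\label{mom}
p_k'=-\int_\Om\partial_t\zeta_k\nabla\zeta_k\,dx\ \rightharpoonup\ mq'\quad\text{weakly-$*$ in }L^\infty(0,T).
\end{equation}
Since $\eps|q'|^2=1$, it follows that
\[
\int_0^T\|\nabla\zeta_k+\eps q'\partial_t\zeta_k\|^2\,dt=\int_0^T\big(2m-2\eps\,q'\cdot p_k'\big)\,dt\to0 .
\]
Taking the scalar product with $q'$, we conclude that
\begin{equation}\label{tr}
\partial_t\zeta_k+q'\cdot\nabla\zeta_k\to0\quad\text{in }L^2((0,T)\times\Om).
\end{equation}
Thus the packet induces no current, in the limit, in a fluid that moves with velocity $q'$.

\begin{proposition}\label{pr:sup}
For every $U_0\in\cH^s$,
\[
\lim_{k\to\infty}\ \sup_{t\in[0,T]}\big\|S_t(U_0+Z_k(0))-S_tU_0-Z_k(t)\big\|_\cH=0 .
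\]
\end{proposition}

\begin{proof}
Let $u^\circ,\psi^\circ,j^\circ$ belong to the solution $S_tU_0$, and $u,\psi,j$ to the solution $S_t(U_0+Z_k(0))$. Note that $u^\circ\in L^2(0,T;C(\overline\Om))$.

{\bf 1.} We first change $u^\circ$ near the ray. Let $\chi\in C_0^\infty(\{|x|<1\})$ equal $1$ for $|x|\le1/2$. Define a matrix field $\Theta$ by $\Theta(x)\xi=-\nabla^\perp(\chi(x)\,x\cdot\xi^\perp)$. Its columns are solenoidal, and it is the identity for $|x|\le1/2$. Put
\[
\Theta_n(x)=\frac1n\sum_{l=n+1}^{2n}\Theta(2^lx).
\]
Then $\Theta_n(0)$ is the identity, $|\Theta_n|\le C$, and the support of $\Theta_n$ shrinks to the origin. The gradients of the summands are supported in non-overlapping annuli and have equal $L^2$ norms. Hence $\|\nabla\Theta_n\|_{L^2(\R^2)}^2=C/n$.

Fix $\eta\in(0,1)$. Choose $\xi\in C_0^\infty((0,T);\R^2)$, vanishing near the reflection times, such that
\begin{equation}\label{xi}
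\int_0^T|u^\circ(t,q(t))+\xi(t)-q'(t)|^2\,dt\le\eta .
\end{equation}
Put $a(t,x)=\Theta_n(x-q(t))\xi(t)$ and $\hat u=u^\circ+a$. For large $n$ the field $a$ is smooth, solenoidal and compactly supported in $(0,T)\times\Om$. For fixed $\eta$,
\begin{equation}\label{a}
\sup_{[0,T]}\big(\|a\|_1+\|a_t\|\big)\to0\quad\text{as }n\to\infty .
\end{equation}
The norm of $\hat u$ in $L^2(0,T;L^\infty)$ is bounded independently of $\eta$ and $n$.

{\bf 2.} Put $z=u-\hat u$, $\phi=\psi-\psi^\circ-\zeta_k$ and $J=j-j^\circ$. The functions $z,\phi,\phi_t$ vanish at $t=0$. From \eqref{ns} and \eqref{mx},
\begin{gather*}
z_t+\nu Az=P\big(J\nabla\psi+j^\circ\nabla\phi-u\cdot\nabla z-z\cdot\nabla\hat u+r_2\big),\\
\eps\phi_{tt}+L\phi=J,\qquad J=-\phi_t-z\cdot\nabla\psi-\hat u\cdot\nabla\phi-r_1,
\end{gather*}
where
\begin{align*}
r_1&=\partial_t\zeta_k+\hat u\cdot\nabla\zeta_k+a\cdot\nabla\psi^\circ,\\
r_2&=j^\circ\nabla\zeta_k-a_t+\nu\Delta a-\di(\hat u\otimes\hat u-u^\circ\otimes u^\circ).
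\end{align*}
Let $F=\|(z,\phi,\phi_t)\|_\cH^2$, and test the equations with $z$ and $\phi_t$. The field $\psi$ enters only through $(J,\phi_t+z\cdot\nabla\psi)$, and the formula for $J$ eliminates it:
\[
\tfrac12F'+\nu\|z\|_1^2+\|J\|^2=-(J,\hat u\cdot\nabla\phi+r_1)+(z\cdot\nabla z,\hat u)+(j^\circ\nabla\phi,z)+\langle r_2,z\rangle .
\]
By \eqref{prod} and Young's inequality,
\[
F'\le C\big(\|\hat u\|_{L^\infty}^2+\|j^\circ\|_s^2\big)F+C\big(\|r_1\|^2+\|r_2\|_{H^{-1}}^2\big).
\]
So, with a constant $C'$ independent of $k$, $n$ and $\eta$,
\begin{equation}\label{rel}
\sup_{[0,T]}F\le C'\int_0^T\big(\|r_1\|^2+\|r_2\|_{H^{-1}}^2\big)\,dt .
\end{equation}

{\bf 3.} Let $k\to\infty$ with $n$ and $\eta$ fixed. For almost every $t$ the field $\hat u(t)$ is continuous, and its value at $q(t)$ is $u^\circ(t,q(t))+\xi(t)$. By \eqref{tr}, \eqref{beam}, dominated convergence and \eqref{xi},
\[
\limsup_{k\to\infty}\int_0^T\|\partial_t\zeta_k+\hat u\cdot\nabla\zeta_k\|^2\,dt
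\le\lim_{k\to\infty}2\int_0^T\!\!\int_\Om|\hat u-q'|^2e_k\,dx\,dt\le2m\eta .
\]
By \eqref{prod}, multiplication by $j^\circ(t)$ is compact from $H_0^1$ to $L^2$, with norm at most $C\|j^\circ(t)\|_s$. By duality it is compact from $L^2$ to $H^{-1}$. As $\nabla\zeta_k(t)\rightharpoonup0$, we get $j^\circ\nabla\zeta_k\to0$ in $L^2(0,T;H^{-1})$.

The other terms of $r_1$ and $r_2$ do not depend on $k$. By \eqref{a} and \eqref{prod}, they tend to zero in the norms of \eqref{rel} as $n\to\infty$. The difference in the statement equals $(z+a,\phi,\phi_t)$ and does not depend on $n$ or $\eta$. Letting $k\to\infty$, then $n\to\infty$, and then $\eta\to0$ completes the proof.
\end{proof}

Since $Z_k(t)\rightharpoonup0$ and $\cE(Z_k(t))=m$, Proposition~\ref{pr:sup} gives the limit in Theorem~\ref{th:no} with $Z_k=Z_k(0)$. Taking $U_0=0$, we see that
\[
\sup\{\cE(S_TU):\ U\in\cH^s,\ \cE(U)=m\}\ge m\qquad\text{for all }m,T>0 .
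\]
A set that absorbs all bounded sets therefore contains points of energy at least $m/2$ for every $m$, and so is unbounded. A bounded neighbourhood of a global attractor would absorb all bounded sets, so there is no global attractor. \qed

\subsection{The rotating container: proof of Theorem~\ref{th:disc}}

{\bf 1.} Let $v_*<c$. By \eqref{KE} we have $0\le\cK\le2\cE$, so \eqref{en} gives $\int_0^\infty\cD\,dt\le2\cE(U_0)$. In \eqref{key} take $\Lambda>0$ below $c^2$ and below the first eigenvalues of $A$ and $L$. Then $\Pi_\Lambda=0$ and
\[
Z'+\kappa\Lambda Z\le C_*\cD Zy .
\]
In particular $y'\le C_*\cD y$, so $y(t)\le\bar y:=y(0)e^{2C_*\cE(U_0)}$. Substituting this bound, we get
\[
Z(t)\le Z(0)\exp\big(2C_*\bar y\,\cE(U_0)-\kappa\Lambda t\big),
\]
which proves (1).

{\bf 2.} Let $v_*>c$. Then $\Om$ is a disc of radius $r_0>c/|\omega|$. Take a nonzero $\chi\in C_0^\infty(c/|\omega|,r_0)$, and put $\psi_0=\chi(r)\cos n\theta$ in polar coordinates. The smooth element $U_0=(0,\psi_0,-\cR\psi_0)$ satisfies
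\[
2\cK(U_0)=\|\psi_0\|_1^2-\eps\|\cR\psi_0\|^2
=\pi\int\Big(\chi'^2+n^2\big(r^{-2}-\eps\omega^2\big)\chi^2\Big)r\,dr .
\]
This is negative for large $n$.

{\bf 3.} Fix any $U_0\in\cH^s$, and let constants now depend on it. For $T\ge2$ put $R=1+\sup_{[0,T]}\cE$. By \eqref{en}, $\cK$ is nonincreasing and
\begin{equation}\label{DR}
\int_0^T\cD\,dt=\cK(0)-\cK(T)\le CR .
\end{equation}
So \eqref{growth} gives $\ell(t)\le C(1+t)R$ on $[0,T]$. Ohm's law and \eqref{log2} with $M=e^\ell$ then give
\[
\|D_t\psi\|^2\le C\cD(1+\cE\ell)\le C(1+t)R^2\,\cD .
\]
Writing $\cR\psi=D_t\psi-\psi_t$ in the definition of $\cK$ and using \eqref{vir}, we find
\[
2\cK=\|w\|^2-I'+2\eps(\psi_t,D_t\psi).
\]
We integrate this identity, using $\|w\|^2\le C\cD$ and $|I|+\|\psi_t\|^2\le CR$. For $1\le\tau\le T/2$ the result is
\begin{equation}\label{chet}
\Big|\frac1\tau\int_\tau^{2\tau}\cK\,dt\Big|\le\frac{CR}{\tau}+CR^{3/2}\Big(\int_\tau^{2\tau}\cD\,dt\Big)^{1/2}.
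\end{equation}

Suppose that $\cK(U_0)<0$. Then the left-hand side of \eqref{chet} is at least $|\cK(U_0)|$. In proving \eqref{unb} we may assume that $R\le T^{1/4}$. For large $T$ and $T^{1/2}\le\tau\le T/2$, \eqref{chet} then yields
\[
\int_\tau^{2\tau}\cD\,dt\ge\kappa R^{-3}.
\]
There are at least $\kappa\log T$ non-overlapping intervals $[\tau,2\tau]$ of this kind. By \eqref{DR}, $R^4\ge\kappa\log T$ with a new $\kappa>0$. This proves \eqref{unb}.

{\bf 4.} It remains to prove density. As $\cH^s$ is dense in $\cH$, it suffices to approximate an element $U_0\in\cH^s$ whose solution has bounded energy. For such a solution $\int_0^\infty\cD\,dt<\infty$ by \eqref{DR}. Since $\cK$ is monotone, \eqref{chet} shows that $\cK(S_tU_0)\to0$ as $t\to\infty$.

Let $q$ be a billiard trajectory of speed $c$ which runs in the sense of the rotation, along chords at a distance $r\in(c/|\omega|,r_0)$ from the centre. Then
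\[
\gamma:=\eps\,v(q)\cdot q'=|\omega|r/c>1
\]
is constant along $q$. Given $m>0$, choose $T$, not a reflection time, with $\cK(S_TU_0)<m(\gamma-1)$. Take the packets \eqref{beam} along $q$ on $[0,T]$.

For a free wave the quantity $\eps(\partial_t\zeta_k,\cR\zeta_k)$ does not depend on $t$. By \eqref{beam} it differs from $-\eps\,v(q(t))\cdot p_k'(t)$ by a bounded term that tends to zero for each $t$. Averaging over $[0,T]$ and using \eqref{mom}, we see that it converges to $-m\gamma$. Hence $\cK(Z_k(T))\to m(1-\gamma)$.

Now $\cK$ is a bounded quadratic form on $\cH$, and $Z_k(T)\rightharpoonup0$. Proposition~\ref{pr:sup} therefore gives
\[
\cK\big(S_T(U_0+Z_k(0))\big)\to\cK(S_TU_0)+m(1-\gamma)<0 .
\]
By Step 3, the solution starting at $U_0+Z_k(0)$ has unbounded energy when $k$ is large. Since $\|Z_k(0)\|_\cH^2=2m$ and $m$ is arbitrary, the proof is complete. \qed

\begin{remark}
Theorem~\ref{th:attr} concerns plane magnetic fields, and for fixed $c$ it concerns the bounded set $\cO_c$. When $f$ or $g$ is nonzero, we do not know whether $\Ac_c$ attracts every bounded subset of $\cH^s$. By Theorem~\ref{th:no}, the time needed for such attraction cannot be bounded in terms of the energy alone.
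\end{remark}

\end{document}
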